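\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym,indentfirst}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Comp}{\boldsymbol{C}}
\newcommand{\Q}{\boldsymbol{Q}}

\begin{document}

\title{Components of infinitely divisible and stable probability laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the probability laws on $\R^d$ that are convolution factors (components) of infinitely divisible laws. A law with a finite moment of some positive order is such a component if and only if its characteristic function satisfies $|f(t)|\geqslant ce^{-a|t|^2}$ for some $c,a>0$. The moment assumption is sharp. Without it, the components are exactly the laws that divide a Gaussian law in the algebra of finite signed measures. We also describe all components of stable laws on the real line, of isotropic stable laws on $\R^d$, and of gamma laws.
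\end{abstract}

\section{Introduction}

This paper answers the following question from the arithmetic of probability laws: which laws occur as convolution factors of infinitely divisible laws?

Let $F$ be a probability law on $\R^d$ with characteristic function
\[
f(t):=\int_{\R^d}e^{it\cdot x}F(dx),\quad t\in\R^d.
\]
It is called a \textit{component} of a law $G$ if $G=F*H$ for some probability law $H$. Recall that $G$ is \textit{infinitely divisible} exactly when its characteristic function has the L\'evy--Khinchine form
\begin{equation}\label{LK}
g(t)=\exp\biggl\{i\gamma\cdot t-\frac{\Sigma t\cdot t}{2}+\int_{\R^d\setminus\{0\}}\bigl(e^{it\cdot x}-1-it\cdot x\,\mathbf 1_{\{|x|\leqslant1\}}\bigr)\Lambda(dx)\biggr\},
\end{equation}
where $\gamma\in\R^d$, the matrix $\Sigma$ is non-negative definite, and $\Lambda$ is a measure with $\int\min\{1,|x|^2\}\Lambda(dx)<\infty$ (see \cite{Sato}). We denote by $\Comp$ the class of all components of infinitely divisible laws.

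By the theorems of Cram\'er and Raikov, Gaussian and Poisson laws have only components of their own kind. On the other hand, it has been known since the 1930s that a component of an infinitely divisible law need not be infinitely divisible (see \cite{LinOstr}, \cite{Cuppens} and the survey \cite{LOC}).

The main source of such components is the class $\Q$ of \textit{quasi-infinitely divisible} laws. Here $F\in\Q$ means that $F*H$ is infinitely divisible for some \textit{infinitely divisible} $H$. Equivalently, $f$ has the form \eqref{LK} with a signed $\Lambda$. Thus $\Q\subset\Comp$. Cuppens \cite{Cuppens} showed that $\Q$ contains every law with an atom of mass greater than $1/2$. Lindner, Pan and Sato \cite{LPS} described the lattice laws in $\Q$. For arbitrary discrete laws there is the following criterion. Its sufficiency is due to Alexeev and Khartov \cite{AK}, and its necessity to Khartov \cite{Kh22}.

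\begin{Theorem}\label{th_discrete}
A discrete law $F$ on $\R$ belongs to $\Q$ if and only if
\[
\inf_{t}|f(t)|>0.\eqno{(S)}
\]
\end{Theorem}

This criterion was extended to laws with a non-zero discrete part whose continuous singular part is absent \cite{BK} or suitably small \cite{KhSing}.

Lindner, Pan and Sato asked whether $\Q$ is closed under taking components (\cite{LPS}, Open Question 8.4). As Khartov \cite{KhDec} pointed out, a positive answer would have identified $\Comp$ with $\Q$. In the same paper he constructed a law in $\Comp\setminus\Q$. So representations with a signed spectral measure do not describe $\Comp$, and to our knowledge no description of this class has been available.

In this paper we give one. For laws with a finite moment of some positive order, the obvious necessary condition $|f(t)|\geqslant ce^{-a|t|^2}$ is sufficient (Theorem~\ref{th_main}). Theorem~\ref{th_general} is a criterion for arbitrary laws, and Theorem~\ref{th_sharp} shows that the moment assumption in Theorem~\ref{th_main} cannot be weakened. Theorems~\ref{th_stable} and~\ref{th_gamma} are counterparts of Cram\'er's theorem for non-Gaussian stable laws and for gamma laws. It follows that $\Comp$ is much wider than $\Q$. For example, the empirical law of a sample of size at least three from a density on $\R$ is almost surely a component of a Cauchy law, and almost surely it is not quasi-infinitely divisible.

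The proofs build on two known ideas. Ruzsa and Sz\'ekely \cite{RS} proved that an integrable function with a positive integral becomes non-negative after convolution with a suitable non-zero non-negative function. Lemma~\ref{lm_pos} is a version of their theorem in which the correcting factor is infinitely divisible. Lemma~\ref{lm_inv} is Wiener's localization argument with explicit bounds; for estimates of this kind, known as norm-controlled inversion, see \cite{Nik} and \cite{GK}.

\section{Characterization theorems}

Suppose that $F*H$ has characteristic function \eqref{LK}. Then $|f|\geqslant|g|$, and dominated convergence gives
\begin{equation}\label{growth}
\ln|g(t)|=-\tfrac12\,\Sigma t\cdot t+o(|t|^2),\quad |t|\to\infty.
\end{equation}
Hence every $F\in\Comp$ satisfies the following condition:
\[
\textit{there exist } c,a>0 \textit{ such that } |f(t)|\geqslant ce^{-a|t|^2}\textit{ for all } t\in\R^d.\eqno{(G)}
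\]
Our main result is the converse.

\begin{Theorem}\label{th_main}
Suppose that $\int|x|^\e F(dx)<\infty$ for some $\e>0$. Then $F\in\Comp$ if and only if $(G)$ holds. Moreover, $F$ is a component of an infinitely divisible law with $\Sigma=0$ if and only if $f$ has no zeroes and $\ln|f(t)|=o(|t|^2)$ as $|t|\to\infty$.
\end{Theorem}

As an example, take the three-point law $F=\frac12\delta_0+p\delta_\xi+q\delta_1$ considered in \cite{AK}. Here $\delta_x$ is the unit mass at $x$, $p,q>0$, $p+q=\frac12$, and $\xi\in(0,1)$ is irrational. Its characteristic function $f(t)=p(1+e^{i\xi t})+q(1+e^{it})$ has no zeroes, but $(S)$ fails, so $F\notin\Q$. Let $\rho(t)$ be the distance from $t$ to the set $\pi(2\Z+1)$. For some $c>0$,
\[
c\bigl(\rho(t)+\rho(\xi t)\bigr)^2\leqslant\mathrm{Re}\,f(t)\leqslant|f(t)|\leqslant\rho(t)+\rho(\xi t).
\]
If $n$ is odd and $|t-\pi n|\leqslant\pi$, then $\rho(t)+\rho(\xi t)\geqslant\rho(\pi n\xi)$, with equality at $t=\pi n$. So $F\in\Comp$ if and only if there are $c,a>0$ such that $|n\xi-l|\geqslant ce^{-an^2}$ for all odd $n$ and $l$. This holds for every $\xi$ that is not a Liouville number, and it fails for some Liouville numbers.

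To treat arbitrary laws we need some notation. For a finite complex measure or an integrable function $k$, we write $\widehat k(t):=\int e^{it\cdot x}k(dx)$, and $\|\widehat k\|$ denotes the total variation of $k$. These transforms form a Banach algebra $B$. The transforms of integrable functions form a closed ideal $A\subset B$. Invertible affine changes of the variable $t$ preserve $A$ and the norm.

Fix smooth functions $\theta,\chi:\R^d\to[0,1]$ with the following properties. The function $\theta$ is supported in $[-1,1]^d$, and $\sum_{m\in\Z^d}\theta(t-m)=1$. The function $\chi$ is supported in $[-2,2]^d$ and equals $1$ on $[-1,1]^d$. For $m\in\Z^d$ put
\[
\theta_m(t):=\theta(t-m),\qquad\chi_m(t):=\chi(t-m),\qquad Q_m:=m+[-2,2]^d.
\]

\begin{Theorem}\label{th_general}
For an arbitrary law $F$ on $\R^d$ the following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $F\in\Comp$;
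\item[$(ii)$] $f$ has no zeroes, and $e^{-a|t|^2}/f(t)$ belongs to $A$ for some $a>0$;
\item[$(iii)$] $f$ has no zeroes, and there are $K,a>0$ such that $\theta_m/f\in A$ and $\|\theta_m/f\|\leqslant Ke^{a|m|^2}$ for all $m\in\Z^d$;
\item[$(iv)$] $F$ is a component of the convolution of a Gaussian law and a compound Poisson law.
\end{itemize}
\end{Theorem}

Condition $(ii)$ says that $F*k$ is Gaussian for some integrable function $k$, which may change sign. So if signs are allowed in the second factor in Cram\'er's theorem, the first factor ranges over exactly the class $\Comp$. Condition $(iii)$ is $(G)$ with the local supremum of $|1/f|$ replaced by the local norm in $A$.

\begin{Remark}\label{rem_S}
Every law on $\R^d$ that satisfies $(S)$ belongs to $\Comp$. No assumption on its moments or on its singular part is needed.
\end{Remark}

This is proved after Theorem~\ref{th_general}. In general, however, $(G)$ alone is not sufficient.

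\begin{Theorem}\label{th_sharp}
Let $w\geqslant0$ be a Borel function on $[0,\infty)$ such that $w(r)/(1+r)^\e$ is bounded for every $\e>0$. Then there is a symmetric law $F$ on $\R$ that satisfies $(G)$ and $\int w(|x|)F(dx)<\infty$, but does not belong to $\Comp$.
\end{Theorem}

We now turn to the proofs. We write $\br x:=1+|x|$. The letter $K$ stands for positive constants that may change from line to line. They may depend on $d$, $F$ and the fixed parameters, but not on the running variables. For $0<\alpha\leqslant2$ and $s>0$, let $p_s$ be the probability density with transform $e^{-s|t|^\alpha}$; the value of $\alpha$ will be clear from the context.

If a smooth function $\Phi$ is supported in $Q_m$, then integration by parts shows that $\Phi=\widehat k$, where
\begin{equation}\label{smooth}
|k(x)|\leqslant K\br x^{-d-2}\max_{|\beta|\leqslant d+2}\,\sup_t|\partial^\beta\Phi(t)|.
\end{equation}
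In particular, for fixed $a>0$ and $\alpha\in(0,2]$ and for all sufficiently large $|m|$,
\begin{equation}\label{pieces}
e^{-a|t|^\alpha}\chi_m(t)=\widehat{k_m}(t),\qquad|k_m(x)|\leqslant Ke^{-a|m|^\alpha/2}\br x^{-d-2}.
\end{equation}
For $\alpha=2$ this holds for all $m$.

\begin{Lemma}\label{lm_pos}
Let $k$ be a real integrable function on $\R^d$ with $\int k=1$, and let $\alpha\in\{1,2\}$. Then there are $s>0$ and a compound Poisson law $R$ such that $k*p_{2s}*R$ is a probability density.
\end{Lemma}

\noindent\textbf{Proof.} Put $e_s:=k*p_s-p_s$. By scaling and dominated convergence,
\[
\|e_s\|_{L^1}\leqslant\int|k(y)|\,\bigl\|p_1(\cdot-s^{-1/\alpha}y)-p_1\bigr\|_{L^1}\,dy\to0,\quad s\to\infty.
\]
Fix $s$ such that the function $\eta:=2^d|e_s|$ has integral $q<1$, and define
\begin{equation}\label{defR}
R:=(1-q)\sum_{n=0}^\infty\eta^{*n},\qquad\eta^{*0}:=\delta_0.
\end{equation}
This is a compound Poisson law, because
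\[
\widehat R=\frac{1-q}{1-\widehat\eta}=\exp\biggl\{\sum_{n=1}^\infty\frac{\widehat\eta^{\,n}-q^n}{n}\biggr\}.
\]
The Gaussian and Cauchy densities are radially decreasing. Hence
\[
p_{2s}(x)=2^{-d/\alpha}p_s(2^{-1/\alpha}x)\geqslant2^{-d}p_s(x),
\]
and therefore
\[
k*p_{2s}=p_{2s}+e_s*p_s\geqslant p_{2s}-\eta*p_{2s}.
\]
Convolving with $R$ and using $R-\eta*R=(1-q)\delta_0$, we obtain $k*p_{2s}*R\geqslant(1-q)p_{2s}>0$. The integral of this function equals $1$.\quad$\Box$\\

For the second lemma, put
\[
\mu_m:=\min_{t\in Q_m}|f(t)|,\qquad\omega(r):=\int\min\{1,r|x|\}F(dx).
\]
For every law $F$ we have $\omega(r)\to0$ as $r\to0$.

\begin{Lemma}\label{lm_inv}
There are constants $K_1,K_2$, depending only on $d,\theta,\chi$, with the following property. If $f$ has no zeroes, $N\in\N$ and $K_1\omega(1/N)\leqslant\mu_m$, then $\theta_m/f\in A$ and $\|\theta_m/f\|\leqslant K_2N^d/\mu_m$.
\end{Lemma}

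\noindent\textbf{Proof.} Let $r:=1/N$, and let $\kappa$ be the Schwartz function with $\widehat\kappa=\chi$. For $\tau\in Q_m$, the function $u(v):=\chi(v)\bigl(f(\tau+rv)-f(\tau)\bigr)$ is the transform of
\begin{equation}\label{defU}
U(x):=\int e^{i\tau\cdot y}\bigl(\kappa(x-ry)-\kappa(x)\bigr)F(dy).
\end{equation}
Choose $K_1$ such that $\|\kappa(\cdot-z)-\kappa\|_{L^1}\leqslant\frac12K_1\min\{1,|z|\}$ for all $z$. Then $\|u\|\leqslant\frac12K_1\omega(r)\leqslant\frac12|f(\tau)|$. Since $\chi=1$ on the support of $\theta$,
\begin{equation}\label{neumann}
\frac{\theta(v)}{f(\tau+rv)}=\sum_{n=0}^\infty\frac{(-1)^n\,\theta(v)\,u(v)^n}{f(\tau)^{n+1}}.
\end{equation}
The series converges in $A$, and its sum has norm at most $2\|\theta\|/\mu_m$. Take $\tau=j/N$ with $j\in\Z^d$ and substitute $v=Nt-j$. We get the same bound for the function $\theta(Nt-j)/f(t)$. Finally,
\begin{equation}\label{partition}
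\frac{\theta_m(t)}{f(t)}=\theta_m(t)\sum_{j\in\Z^d:\ j/N\in Q_m}\frac{\theta(Nt-j)}{f(t)},
\end{equation}
and this sum has $(4N+1)^d$ terms.\quad$\Box$\\

\noindent\textbf{Proof of Theorem \ref{th_general}.} The implication $(iv)\Rightarrow(i)$ is trivial.

$(i)\Rightarrow(ii)$. Let $fh=g$, where $h$ is a characteristic function and $g$ is given by \eqref{LK}. Then $f$ has no zeroes. Write $g=e^{\psi_0}g_1$, where
\[
g_1(t):=\exp\biggl\{\int_{|x|>1}(e^{it\cdot x}-1)\Lambda(dx)\biggr\}
\]
and $\psi_0$ consists of the remaining terms of the exponent in \eqref{LK}. The exponent of $g_1$ belongs to $B$, so $1/g_1\in B$. The function $\psi_0$ is smooth, and it and each of its derivatives are $O(\br t^2)$. Hence $e^{-a|t|^2-\psi_0(t)}$ is a Schwartz function for large $a$. Therefore
\[
\frac{e^{-a|t|^2}}{f(t)}=h(t)\cdot\frac1{g_1(t)}\cdot e^{-a|t|^2-\psi_0(t)}\in A.
\]

$(ii)\Rightarrow(iii)$. We have $\theta_m/f=(e^{a|t|^2}\theta_m)\cdot(e^{-a|t|^2}/f)$. By \eqref{smooth}, the first factor has norm at most $Ke^{2a|m|^2}$.

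$(iii)\Rightarrow(ii)$. By \eqref{pieces}, for $a'>2a$ the series
\[
e^{-a'|t|^2}/f=\sum_{m\in\Z^d}\bigl(e^{-a'|t|^2}\chi_m\bigr)\,(\theta_m/f)
\]
converges absolutely in $A$.

$(ii)\Rightarrow(iv)$. Let $\widehat k=e^{-a|t|^2}/f$. The function $k$ is real, because $f(-t)=\overline{f(t)}$, and $\int k=1$. By Lemma~\ref{lm_pos} with $\alpha=2$, the function $k*p_{2s}*R$ is the density of a law $H$. The characteristic function of $F*H$ is $e^{-(a+2s)|t|^2}\widehat R(t)$.\quad$\Box$\\

Under $(S)$, one value of $N$ satisfies the assumption of Lemma~\ref{lm_inv} for all $m$. Then the norms $\|\theta_m/f\|$ are bounded, and Remark~\ref{rem_S} follows from $(iii)$.\\

\noindent\textbf{Proof of Theorem \ref{th_main}.} In both assertions the necessity follows from $|f|\geqslant|g|$ and \eqref{growth}. We prove the sufficiency in two steps.

1. We may assume that $\e\leqslant1$, so that $\omega(r)\leqslant Kr^\e$. If $f$ has no zeroes, then Lemma~\ref{lm_inv} applies with some $N\leqslant K\mu_m^{-1/\e}$, and it gives
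\begin{equation}\label{poly}
\|\theta_m/f\|\leqslant K\mu_m^{-\ell},\qquad\ell:=1+d/\e.
\end{equation}
Under $(G)$ we have $\mu_m^{-1}\leqslant Ke^{2a|m|^2}$. So condition $(iii)$ of Theorem~\ref{th_general} holds, and $F\in\Comp$.

2. Suppose that $f$ has no zeroes and $\ln|f(t)|=o(|t|^2)$. Put
\[
b(r):=\ln(2+r)+\max_{|t|\leqslant r}\ln\frac1{|f(t)|},\qquad b_1(r):=(\ell+2d+3)\,b\bigl(r+4\sqrt d\bigr).
\]
Since $b_1(r)=o(r^2)$, the numbers $\e_j:=\sup_{r\geqslant j-1}2b_1(r)/r^2$, $j\geqslant2$, decrease to zero. Define
\[
\psi(t):=\sum_{j=2}^\infty(\e_j-\e_{j+1})\,j^2\bigl(1-e^{-|t|^2/j^2}\bigr).
\]
Then $e^{-\psi}$ is an infinitely divisible characteristic function with $\Sigma=0$. Indeed, its L\'evy measure is the sum of the centered Gaussian laws with covariance matrices $2j^{-2}I$, taken with the weights $(\e_j-\e_{j+1})j^2$, and this measure has the finite second moment $2d\e_2$.

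Every derivative of $\psi$ of positive order is $O(\br t)$. If $1\leqslant n-1\leqslant|t|<n$ with $n\in\N$, then the terms with $j\geqslant n$ give
\[
\psi(t)\geqslant\tfrac12\e_n|t|^2\geqslant b_1(|t|).
\]
Put $b_m^*:=b(|m|+2\sqrt d)$. For large $|m|$ we thus have $\psi\geqslant(\ell+2d+3)b_m^*$ on $Q_m$. Also $\mu_m^{-1}\leqslant e^{b_m^*}$ and $\br m\leqslant e^{b_m^*}$. By \eqref{smooth} and \eqref{poly},
\[
\|e^{-\psi}\chi_m\|\cdot\|\theta_m/f\|\leqslant K\br m^{d+2}e^{-(2d+3)b_m^*}\leqslant K\br m^{-d-1}.
\]
Summing over $m$, we get $e^{-\psi}/f=\widehat k\in A$, where $k$ is real and $\int k=1$. Lemma~\ref{lm_pos} with $\alpha=1$ now gives a law $H$ such that $F*H$ has characteristic function $e^{-\psi(t)-2s|t|}\widehat R(t)$. This law is infinitely divisible with $\Sigma=0$.\quad$\Box$\\

\noindent\textbf{Proof of Theorem \ref{th_sharp}.} Choose $C_\e\geqslant1$ such that $w(r)\leqslant C_\e(1+r)^\e$, and replace $w$ by $\inf_{0<\e\leqslant1}C_\e(1+r)^\e$. So we may assume that $w\geqslant1$ is non-decreasing and concave, and hence subadditive. In this proof trigonometric polynomials have period $1$. The norm $\|\cdot\|$ of a periodic function is the sum of the moduli of its Fourier coefficients.

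1. We use the known absence of norm-controlled inversion in the Wiener algebra (see \cite{Nik}): there is $c\in(0,1)$ such that $\|1/u\|$ is unbounded on the set of periodic functions $u$ with $\|u\|\leqslant1$ and $\inf|u|\geqslant c$. Inversion is continuous, so after halving $c$ we may take $u$ to be trigonometric polynomials.

Put $K_0:=c^{-2}$ and $v:=K_0|u|^2$. Then $v\geqslant1$, $\|v\|\leqslant K_0$ and $\|1/u\|\leqslant K_0\|1/v\|$. Thus for every $n\in\N$ there is a real trigonometric polynomial $v_n$ with
\[
v_n\geqslant1,\qquad\|v_n\|\leqslant K_0,\qquad\|1/v_n\|\geqslant e^n+1.
\]
Choose an integer $N_n>\deg v_n$ so large that $1/v_n=P_n+\rho_n$, where $P_n$ is the part of the Fourier series of degree less than $N_n/2$ and $\|\rho_n\|\leqslant1/2$. For a periodic function $Z\in B$, the frequencies in the product $P_n(t)Z(N_nt)$ do not overlap. Hence
\[
\bigl\|Z(N_nt)/v_n(t)\bigr\|\geqslant\bigl(\|P_n\|-\|\rho_n\|\bigr)\|Z\|\geqslant e^n\|Z\|.
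\]
Choose integers $1\leqslant m_1<m_2<\ldots$ such that the numbers $M_n:=m_n^2$ satisfy $w(2\pi N_n^{M_n})\leqslant e^{M_n}$. This is possible by the assumption on $w$. Put $V_n(t):=\prod_{j=0}^{M_n-1}v_n(N_n^jt)$. Applying the last inequality $M_n$ times, we obtain
\begin{equation}\label{Vn}
V_n\geqslant1,\quad\deg V_n\leqslant N_n^{M_n},\quad\|V_n\|\leqslant K_0^{M_n},\quad\|1/V_n\|\geqslant e^{nM_n}.
\end{equation}

2. Fix an integer $\lambda\geqslant5$ with $\lambda^2/2\geqslant\ln K_0+2$, and put $t_n:=\lambda m_n$. The intervals $Q_{\pm t_n}$ are disjoint and do not contain $0$. Define
\[
Y_n(t):=e^{-t^2}\chi_{t_n}(t)\bigl(V_n(t)-1\bigr),\qquad\Phi(t):=e^{-t^2}+\sum_{n=1}^\infty\bigl(Y_n(t)+Y_n(-t)\bigr).
\]
The function $\Phi$ is even, $\Phi(0)=1$, and $\Phi(t)\geqslant e^{-t^2}$. By \eqref{pieces}, \eqref{Vn} and the subadditivity of $w$, we have $Y_n=\widehat{y_n}$ with
\[
\int|y_n(x)|\,w(|x|)\,dx\leqslant Ke^{-t_n^2/2}K_0^{M_n}\,w(2\pi N_n^{M_n})\leqslant Ke^{-M_n}.
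\]
So $\Phi=\widehat k$ for a real even function $k$ with $\int k=1$ and $\int|k(x)|w(|x|)dx<\infty$.

Let $F$ be the law with the density $k*p_{2s}*R$ given by Lemma~\ref{lm_pos} with $\alpha=2$. The function $\eta$ in \eqref{defR} is even and has a finite $w$-moment. By subadditivity, the $w$-moment of $\eta^{*n}$ is at most $nq^{n-1}$ times that of $\eta$. Thus $F$ is symmetric and $\int w(|x|)F(dx)<\infty$. It satisfies $(G)$, because
\[
f(t)=\Phi(t)e^{-2st^2}\widehat R(t)\geqslant\frac{1-q}{1+q}\,e^{-(1+2s)t^2}.
\]

3. Suppose that $F\in\Comp$. On the support of $\theta_{t_n}$ we have $\Phi=e^{-t^2}V_n$. Hence
\[
\theta_{t_n}/V_n=(\theta_{t_n}/f)\cdot e^{-(1+2s)t^2}\widehat R.
\]
The second factor has norm $1$. By Theorem~\ref{th_general}$(iii)$, we get $\theta_{t_n}/V_n=\widehat{z_n}$ with a continuous $z_n$ and $\|z_n\|_{L^1}\leqslant Ke^{at_n^2}$.

Since $\sum_m\theta_m=1$, the Fourier coefficients of $1/V_n$ are the numbers $2\pi z_n(2\pi l)$, $l\in\Z$. Moreover, $\widehat{z_n}=\widehat{z_n}\chi_{t_n}$, so $|z_n|\leqslant|z_n|*|\kappa|$ with the Schwartz function $\kappa$ from Lemma~\ref{lm_inv}. Therefore
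\[
e^{nM_n}\leqslant\|1/V_n\|\leqslant2\pi\|z_n\|_{L^1}\sup_{y\in\R}\sum_{l\in\Z}|\kappa(2\pi l-y)|\leqslant Ke^{a\lambda^2M_n}.
\]
For large $n$ this is a contradiction.\quad$\Box$

\section{Components of stable and gamma laws}

In this section the infinitely divisible law is required to lie in a prescribed classical family. The correcting factor $R$ of Lemma~\ref{lm_pos} is then no longer available, and positivity has to come from the family itself.

\begin{Theorem}\label{th_stable}
Let $0<\alpha<2$. A law $F$ on $\R^d$ is a component of the stable law with characteristic function $e^{-s|t|^\alpha}$ for some $s>0$ if and only if the following two conditions hold:
\begin{itemize}
\item[$(i)$] $F\bigl(x+[0,1]^d\bigr)=O(|x|^{-d-\alpha})$ as $|x|\to\infty$;
\item[$(ii)$] there exist $c,a>0$ such that $|f(t)|\geqslant ce^{-a|t|^\alpha}$ for all $t\in\R^d$.
\end{itemize}
\end{Theorem}

Every $\alpha$-stable law on $\R$ is a component of its symmetrization. So for $d=1$ the theorem describes the components of \textit{all} stable laws of index $\alpha$, whatever their skewness. For $\alpha=2$ the corresponding description is Cram\'er's theorem. The contrast with the Gaussian case is shown by the next result.

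\begin{Theorem}\label{th_generic}
Let $F_0$ be a non-negative measure on $\R$ with bounded support, and let $\lambda_1,\lambda_2,\lambda_3>0$ satisfy $F_0(\R)+\lambda_1+\lambda_2+\lambda_3=1$. Then for Lebesgue almost all $(x_1,x_2,x_3)\in\R^3$ the law $F=F_0+\sum_{j=1}^3\lambda_j\delta_{x_j}$ is, for every $\alpha\in(0,2)$, a component of a stable law of index $\alpha$.
\end{Theorem}

\begin{Remark}
For each $\alpha\in(0,2)$, the components of $\alpha$-stable laws are dense in variation in the set of all laws on $\R$.
\end{Remark}

To see this, truncate a given law and take the weights $\lambda_j$ small.

Theorem~\ref{th_generic} and Fubini's theorem also show that, for $n\geqslant3$, the law $\frac1n\sum_{j=1}^n\delta_{x_j}$ is a component of a Cauchy law for almost all $(x_1,\ldots,x_n)$. Almost all such points are rationally independent, and then $\inf|f|=0$ by Kronecker's theorem. By Theorem~\ref{th_discrete}, these laws are not in $\Q$. This is the example stated in the introduction.

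We next consider the gamma laws $\Gamma_{s,b}$, $s,b>0$, which have Laplace transforms $(1+z/b)^{-s}$. The support of a component of such a law is bounded from below, and a shift of a component is again a component. So it suffices to consider laws whose support has leftmost point $0$. For them we put $L(z):=\int e^{-zx}F(dx)$.

\begin{Theorem}\label{th_gamma}
Let $b>0$, and let $0$ be the leftmost point of the support of a law $F$ on $\R$. Then $F$ is a component of $\Gamma_{s,b}$ for some $s>0$ if and only if $L(u)<\infty$ for $u>-b$ and there exists $a>0$ such that
\begin{equation}\label{ridge}
\frac{|L(u+iv)|}{L(u)}\geqslant\biggl(1+\frac{v^2}{(b+u)^2}\biggr)^{-a},\quad u>-b,\quad v\in\R.
\end{equation}
\end{Theorem}

The necessity of \eqref{ridge} is the classical ridge property (see \cite{LinOstr}). The new assertion is its sufficiency. We prove it by the saddle point method, which is a known way to obtain positivity of large powers (see, for example, \cite{DeAng}).\\

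\noindent\textbf{Proof of Theorem \ref{th_stable}.} Let $p:=p_1$. This density is continuous and strictly positive, and $|x|^{d+\alpha}p(x)$ has a finite positive limit as $|x|\to\infty$ (see \cite{BG}, Theorem 2.1). Consequently,
\begin{equation}\label{ptail}
K^{-1}\br x^{-d-\alpha}\leqslant p(x)\leqslant K\br x^{-d-\alpha},
\end{equation}
and
\begin{equation}\label{pratio}
\Delta(z):=\sup_x\biggl|\frac{p(x-z)}{p(x)}-1\biggr|\to0,\quad z\to0.
\end{equation}

\textit{Necessity}. Let $F*H$ have density $p_s$. Then $|f(t)|\geqslant e^{-s|t|^\alpha}$, which is $(ii)$. Choose a cube $D$ with $H(D)>0$. Then
\[
F\bigl(x+[0,1]^d\bigr)H(D)\leqslant\int_{x+[0,1]^d+D}p_s(y)\,dy,
\]
and $(i)$ follows from \eqref{ptail} and scaling.

\textit{Sufficiency}. Let $A_\alpha\subset A$ be the Banach space of the transforms $\widehat k$ with finite norm
\[
\|\widehat k\|_\alpha:=\mathop{\mathrm{ess\,sup}}_x\,\br x^{d+\alpha}|k(x)|.
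\]
At least one of $|y|$ and $|x-y|$ is not less than $|x|/2$. Hence $\|\Phi_1\Phi_2\|_\alpha\leqslant K_*\|\Phi_1\|_\alpha\|\Phi_2\|_\alpha$ with a constant $K_*$. Shifts of $t$ preserve this norm. Since $N^{-d}\br{x/N}^{-d-\alpha}\leqslant N^\alpha\br x^{-d-\alpha}$ for $N\geqslant1$, we also have
\begin{equation}\label{dilation}
\|\Phi(Nt-j)\|_\alpha\leqslant N^\alpha\|\Phi\|_\alpha,\quad N\geqslant1.
\end{equation}
For $0<r\leqslant1$ put $E_x:=\{y:\ r|y|>\br x/2\}$. If $y\notin E_x$, then $\br{x'}\geqslant\br x/2$ for all points $x'$ of the segment joining $x$ and $x-ry$.

1. We first repeat the proof of Lemma~\ref{lm_inv} in $A_\alpha$. Consider the function $U$ in \eqref{defU}. For $y\notin E_x$ we have
\[
|\kappa(x-ry)-\kappa(x)|\leqslant K\min\{1,r|y|\}\br x^{-d-\alpha}.
\]
For $y\in E_x$ the same bound holds for $|\kappa(x)|$, because then $r|y|>1/2$. Thus
\[
|U(x)|\leqslant K\omega(r)\br x^{-d-\alpha}+\int_{E_x}|\kappa(x-ry)|F(dy).
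\]
By $(i)$, every cube $n+[0,1]^d$, $n\in\Z^d$, that meets $E_x$ has $F$-measure at most $K(r/\br x)^{d+\alpha}$. On this cube $|\kappa(x-ry)|\leqslant K\br{x-rn}^{-d-1}$, and $\sum_n\br{x-rn}^{-d-1}\leqslant Kr^{-d}$. So the last integral is at most $Kr^\alpha\br x^{-d-\alpha}$.

Condition $(i)$ also implies that $F$ has a finite moment of order $\alpha/2<1$, whence $\omega(r)\leqslant Kr^{\alpha/2}$. We conclude that $\|u\|_\alpha\leqslant Kr^{\alpha/2}$ for $u=\widehat U$, uniformly in $\tau$.

Therefore we can choose $N=1/r\leqslant K\mu_m^{-2/\alpha}$ such that $K_*\|u\|_\alpha\leqslant\mu_m/2$. Then \eqref{neumann} converges in $A_\alpha$, and its sum has norm at most $2\|\theta\|_\alpha/\mu_m$. By \eqref{partition} and \eqref{dilation},
\[
\|\theta_m/f\|_\alpha\leqslant KN^{d+\alpha}/\mu_m\leqslant K\mu_m^{-\ell},\qquad\ell:=3+2d/\alpha.
\]
By $(ii)$, we have $\mu_m^{-1}\leqslant Ke^{2a|m|^\alpha}$. Fix $a'>4a\ell$ and consider the series
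\[
e^{-a'|t|^\alpha}/f=\sum_{m\in\Z^d}e^{-a'|t|^\alpha}\,\theta_m/f.
\]
Each term belongs to $A_\alpha$, since $e^{-a'|t|^\alpha}\in A_\alpha$ by \eqref{ptail}. For large $|m|$ we insert the factor $\chi_m$ and apply \eqref{pieces}. This shows that the series converges absolutely in $A_\alpha$. So $e^{-a'|t|^\alpha}/f=\widehat k$, where $k$ is real, $\int k=1$, and $|k(x)|\leqslant K\br x^{-d-\alpha}$.

2. We now show that $k*p_s>0$ for large $s$. Put $r:=s^{-1/\alpha}\leqslant1$. Then
\[
(k*p_s)(x/r)=r^d\int k(y)p(x-ry)\,dy.
\]
For $y\notin E_x$ the ratio $p(x-ry)/p(x)$ is bounded, by \eqref{ptail}. For $y\in E_x$ we have $|k(y)|\leqslant K(r/\br x)^{d+\alpha}$. Since $\int p(x-ry)dy=r^{-d}$, this gives $\int_{E_x}|k(y)|p(x-ry)dy\leqslant Kr^\alpha p(x)$. Hence for all $x$
\begin{multline*}
\biggl|\frac1{p(x)}\int k(y)p(x-ry)\,dy-1\biggr|\\
\leqslant\int|k(y)|\min\{K,\Delta(ry)\}\,dy+\int_{r|y|>1/2}|k(y)|\,dy+Kr^\alpha.
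\end{multline*}
The right-hand side does not depend on $x$. By \eqref{pratio} and dominated convergence, it tends to zero as $r\to0$. So for large $s$ the function $k*p_s$ is the density of a law $H$, and $F*H$ has characteristic function $e^{-(a'+s)|t|^\alpha}$.\quad$\Box$\\

\noindent\textbf{Proof of Theorem \ref{th_generic}.} Condition $(i)$ of Theorem~\ref{th_stable} holds, because the support of $F$ is bounded. It is enough to show that, for almost all $(x_1,x_2,x_3)$, the function $f$ has no zeroes and $|f(t)|\geqslant c\br t^{-3}$ with some $c>0$.

Let $\varphi_1,\varphi_2,\varphi_3$ be independent and uniform on $[0,2\pi]$. The planar random vector $\lambda_je^{i\varphi_j}$ has characteristic function $J_0(\lambda_j|\xi|)$, $\xi\in\R^2$, and the Bessel function satisfies $|J_0(r)|\leqslant r^{-1/2}$. By Esseen's concentration inequality \cite{Esseen}, for all complex $z$ and $0<\e\leqslant1$,
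\[
\mathbb P\biggl(\Bigl|z+\sum_{j=1}^3\lambda_je^{i\varphi_j}\Bigr|\leqslant\e\biggr)\leqslant K\e^2\int_{|\xi|\leqslant1/\e}\prod_{j=1}^3\bigl|J_0(\lambda_j|\xi|)\bigr|\,d\xi\leqslant K\e^{3/2}.
\]

Now fix $T,t_0>0$, and let $x_1,x_2,x_3$ be independent and uniform on $[-T,T]$. For $t\geqslant t_0$, the angles $tx_j$ modulo $2\pi$ have densities bounded uniformly in $t$. Hence $\mathbb P(|f(t)|\leqslant\e)\leqslant K\e^{3/2}$. The function $f$ is Lipschitz with a non-random constant. Using a grid with $O(1/\e)$ points, we get
\[
\mathbb P\Bigl(\min_{[t,t+1]}|f|\leqslant\e\Bigr)\leqslant K\e^{1/2},\quad t\geqslant t_0.
\]
Letting $\e\to0$, and then $t_0\to0$, we see that almost surely $f$ has no zeroes. Taking $t=n$ and $\e=n^{-3}$, $n\in\N$, we obtain the required lower bound from the Borel--Cantelli lemma. Since $T$ is arbitrary, the theorem follows.\quad$\Box$\\

\noindent\textbf{Proof of Theorem \ref{th_gamma}.} \textit{Necessity}. Let $F*H=\Gamma_{s,b}$, and let $L_H$ be the two-sided Laplace transform of $H$. By Tonelli's theorem, $L(u)$ and $L_H(u)$ are finite for $u>-b$. So $L(z)L_H(z)=(1+z/b)^{-s}$ for $\mathrm{Re}\,z>-b$. Since $|L_H(u+iv)|\leqslant L_H(u)$, we get \eqref{ridge} with $a=s/2$.

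\textit{Sufficiency}. For $u>-b$ let $M(u)$ and $\sigma^2(u)=-M'(u)$ be the mean and the variance of the law $e^{-ux}F(dx)/L(u)$. Expanding both sides of \eqref{ridge} at $v=0$, we find $\sigma^2(u)\leqslant2a/(b+u)^2$. As $0$ is the leftmost point of the support, $M(u)\to0$ and $1/L(u)=e^{o(u)}$ as $u\to\infty$. Integrating the bound for $\sigma^2$, we obtain $M(u)\leqslant2a/(b+u)$. Hence the functions
\[
\phi_u(y):=\frac{L\bigl(u+i(b+u)y\bigr)}{L(u)},\quad y\in\R,
\]
satisfy $|\phi_u(y)-1|\leqslant2a|y|$ and $|\phi_u(y)|\geqslant(1+y^2)^{-a}$. Therefore
\begin{equation}\label{phi}
|1/\phi_u(y)-1|\leqslant2a|y|(1+y^2)^a,\quad u>-b.
\end{equation}

For $s>2a+2$, the function $\Phi(z):=(1+z/b)^{-s}/L(z)$ is analytic in $\mathrm{Re}\,z>-b$. By \eqref{ridge}, it is $O(|v|^{2a-s})$ at $z=u+iv$, locally uniformly in $u$. By Cauchy's theorem, the real continuous function
\begin{equation}\label{defk}
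\begin{split}
k(x)&:=\frac1{2\pi}\int_\R\Phi(u+iv)e^{(u+iv)x}dv\\
&\phantom{:}=\frac{b+u}{2\pi}\,\Phi(u)e^{ux}\int_\R\frac{e^{i(b+u)xy}}{(1+iy)^s\phi_u(y)}\,dy
\end{split}
\end{equation}
does not depend on $u>-b$. The last integral is bounded uniformly in $u$ and $x$. Letting $u\to\infty$, we get $k(x)=0$ for $x<0$. Taking $u=-b/2$, we get $k(x)=O(e^{-bx/2})$. So $k$ is integrable, and by \eqref{defk} with $u=0$ we have $\int e^{-ivx}k(x)dx=\Phi(iv)$. In particular, $\int k=1$.

For $x>0$ choose $u$ such that $(b+u)x=s$. If $\phi_u$ is replaced by $1$, then by the inversion formula for the gamma density the last integral in \eqref{defk} becomes
\[
\int_\R\frac{e^{isy}}{(1+iy)^s}\,dy=\frac{2\pi s^{s-1}e^{-s}}{\Gamma(s)}\sim\sqrt{\frac{2\pi}{s}},\quad s\to\infty.
\]
By \eqref{phi}, the error of this replacement is at most
\[
2a\int_\R|y|(1+y^2)^{a-s/2}dy=\frac{4a}{s-2a-2}.
\]
Neither quantity depends on $x$. So for sufficiently large $s$ we have $k(x)>0$ for all $x>0$. Then $k$ is the density of a law $H$, and $F*H=\Gamma_{s,b}$.\quad$\Box$

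\end{document}
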